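\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{reptheorem}[1]{\renewcommand{\repname}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Fibered 2--knots that cannot be halved in the 4--ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

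\begin{abstract}
Larson and Meier proved that every non-trivial fibered homotopy-ribbon 2--knot is the double of fibered disks in infinitely many contractible 4--manifolds, and they asked whether one can always use $B^4$. We show that one cannot. For every torus knot group and every $V$, we construct a fibered homotopy-ribbon 2--knot in the standard 4--sphere, with that group, all of whose fibered symmetric equators lie in aspherical homology spheres of volume greater than $V$. We also sharpen the Larson--Meier theorem. We determine all disks with handlebody fibers that have a given double, and we show that the contractible manifolds can be chosen to have hyperbolic boundaries of arbitrarily large volume.
\end{abstract}

\maketitle

\section{Introduction}

Doubling a slice disk in $B^4$ produces a 2--knot in $S^4$, and a fibration of the disk exterior doubles to a fibration of the knot exterior. Disks with handlebody fibers are of particular interest. Casson and Gordon \cite{CG} showed that every fibered ribbon knot in $S^3$ bounds such a disk in a homotopy 4--ball. The fiber of the double is a punctured copy of $M_g=\#_gS^1\times S^2$, and by a theorem of Cochran \cite{Co} these are exactly the fibers of homotopy-ribbon 2--knots.

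Larson and Meier \cite{LM} studied how to reverse this process. Call a pair $(W,D)$, consisting of a compact 4--manifold and a properly embedded disk, a \emph{half} of a 2--knot $\cS$ if its double is $(S^4,\cS)$. The knot $\partial D\subset\partial W$ is then a \emph{symmetric equator} of $\cS$. Their halving theorem \cite[Theorem 1.3]{LM} says that a non-trivial fibered homotopy-ribbon 2--knot has halves $(W_m,D_m)$ with handlebody fibers, among which the contractible manifolds $W_m$ take infinitely many diffeomorphism types. They asked whether there is always such a half with $W=B^4$ \cite[Question 5.6]{LM}.

The answer is yes for spins of fibered knots \cite[Section 6]{LM} and for the monodromies realized by Aitchison and Silver \cite{AS}. Later work of Meier and Zupan \cite{MZ} and of Cha and Kim \cite{CK} shows that certain homotopy spheres built from handlebody bundles are standard. To our knowledge the question itself has remained open. Our first result answers it.

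\begin{theorem}\label{thm:no}
For every even $g\geq2$, there are infinitely many fibered homotopy-ribbon 2--knots in $S^4$ with fiber $M_g^\circ$ that are not doubles of fibered disks in $B^4$. In fact, none of them has a fibered knot in $S^3$ as a symmetric equator.
\end{theorem}

The value $g=2$ is the smallest that occurs for a non-trivial 2--knot. The second assertion allows the disk to be non-fibered and the 4--ball to be exotic. Theorem \ref{thm:no} follows from a stronger statement, which shows that the halving theorem fails for every class of contractible manifolds whose boundaries have bounded volume. Here $\vol(Y)$ is the total volume of the hyperbolic pieces of a 3--manifold $Y$.

\begin{theorem}\label{thm:volume}
Let $J$ be a non-trivial torus knot and let $V>0$. There is a fibered homotopy-ribbon 2--knot $\cS\subset S^4$, with the same group as $J$, with the following property. If $(W,D)$ is a half of $\cS$ and $\partial D$ is fibered, then $\partial W$ is aspherical and $\vol(\partial W)>V$.
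\end{theorem}

The spin of $J$ has the same group and the same fiber as $\cS$, and it is the double of a fibered ribbon disk in $B^4$. So the obstruction has to detect the meridian. We choose a meridian for which every surface homeomorphism lifting the monodromy has large translation length in the arc graph. A theorem of Futer and Schleimer \cite{FS} then controls the geometry of $\partial W$.

The estimate in the arc graph rests on the fact that a simple closed curve on the boundary of a handlebody cannot contain certain subwords. This idea is due to Cashen and Manning \cite{CM}, building on the planarity obstructions of Otal \cite{Ot} and Manning \cite{Ma}. Varying the meridian in the trefoil group to obtain different fibered 2--knots goes back to Suciu \cite{Su}. To see that our 2--knots lie in the standard 4--sphere, we use the work of Fintushel \cite{Fi} and Pao \cite{Pa} on circle actions.

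The same tools strengthen the positive part of the halving theorem. The boundaries $\partial W_m$ in \cite{LM} are Dehn fillings of a single manifold, so their volumes are bounded.

\begin{theorem}\label{thm:halves}
Let $\cS$ be a non-trivial fibered homotopy-ribbon 2--knot whose monodromy induces the free group automorphism $\alpha$. A disk with handlebody fibers is a half of $\cS$ if and only if its monodromy induces a conjugate of $\alpha^{\pm1}$. Among these halves $(W,D)$ are ones with $\partial W$ hyperbolic of arbitrarily large volume.
\end{theorem}

The first assertion is a short consequence of work of Laudenbach \cite{La} and may be known to experts; compare \cite{CK}. It shows that, for handlebody fibers, the twisted disks of \cite[Theorem 1.2]{LM} all have the same double, where that theorem allows two.

\subsection{Organization}\

Section \ref{section:prelim} translates statements about halves into statements about free group automorphisms. Section \ref{section:arcs} develops the obstruction, and Section \ref{section:surgery} constructs the 2--knots. We prove the three theorems in Section \ref{section:results} and record what remains open. Section \ref{section:trefoil} works out explicit examples with the trefoil group.

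\section{Preliminaries and Notation}\label{section:prelim}

We work in the smooth category and consider pairs up to diffeomorphism, which need not preserve orientations. We write $\cD X$ for the double of $X$, $H_g$ for the handlebody of genus $g$, and $M_g^\circ$ for $M_g$ with an open ball removed. If $(W,D)$ is a half of a 2--knot, then $W$ is a retract of $S^4$ with $H_4(W)=0$. Hence $W$ is contractible and $\partial W$ is a homology sphere.

As in \cite{Co,LM}, a 2--knot is \emph{homotopy-ribbon} if it bounds a 3--ball in $B^5$ whose exterior can be built from handles of index at most two. We need only the following characterization.

\begin{theorem}[Cochran, \cite{Co}]\label{thm:cochran}
A fibered 2--knot in $S^4$ is homotopy-ribbon if and only if its fiber is $M_g^\circ$ for some $g$.
\end{theorem}

Such a 2--knot $\cS$ is the binding of an open book whose monodromy $\Phi$ is a diffeomorphism of $M_g^\circ$ fixing the boundary pointwise. The commutator subgroup of the knot group is the free group $F=\pi_1(M_g^\circ)$, and $\alpha=\Phi_*\in\Aut(F)$ is conjugation by a meridian. The exterior has first homology $\Z$, so $\alpha-1$ is invertible on $H_1(F;\Z)$. In particular $g\neq1$, and $g\geq2$ when $\cS$ is non-trivial.

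Fix a disk $\Delta\subset\partial H_g$ with center $*$, and identify $\pi_1(H_g,*)$ with $F$. For a diffeomorphism $\phi$ of $H_g$ fixing $\Delta$ pointwise, let
\[
W_\phi=(H_g\times_\phi S^1)\cup_{\Delta\times S^1}(\Delta\times D^2),\qquad D_\phi=\Delta\times\{0\},
\]
where $H_g\times_\phi S^1$ is the mapping torus. The pairs $(W_\phi,D_\phi)$ are exactly the fibered disks with fiber $H_g$. Every automorphism of $F$ has the form $\phi_*$, since elementary Nielsen moves are realized by moving handles.

\begin{proposition}\label{prop:double}
With $\cS$ and $\alpha$ as above, $(W_\phi,D_\phi)$ is a half of $\cS$ if and only if $\phi_*$ is conjugate in $\Aut(F)$ to $\alpha$ or $\alpha^{-1}$.
\end{proposition}

\begin{proof}
The double of $(W_\phi,D_\phi)$ is the open book with page $M_g^\circ$ whose monodromy $\Phi'$ is the double of $\phi$, and $\Phi'_*=\phi_*$. A diffeomorphism of pairs carries a meridian to a conjugate of a meridian or of its inverse. This proves necessity.

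Conjugating or inverting $\phi$ does not change the pair, so for sufficiency we may assume $\phi_*=\alpha$. By Laudenbach \cite{La}, the group of mapping classes of $M_g^\circ$, relative to the boundary, that act trivially on $F$ is generated by sphere twists and is equivariantly isomorphic to $H^1(M_g;\Z/2)$. (See \cite{BBP}, and \cite[Section 2]{CK} for the passage from $M_g$ to $M_g^\circ$.) Thus $\Phi'=\sigma\Phi$ for some $\sigma\in H^1(M_g;\Z/2)$.

Since $\alpha-1$ is invertible on homology, we can solve $\sigma=\nu-\Phi\cdot\nu$ for $\nu\in H^1(M_g;\Z/2)$. Then $\Phi'=\nu\Phi\nu^{-1}$, so the two open books are diffeomorphic.
\end{proof}

The next lemma makes no assumption on the disk. For a fibered knot $K$ in a closed 3--manifold, we cap off the fiber to get a closed surface $\Sigma$. We regard the monodromy as a homeomorphism $\varphi$ of $(\Sigma,*)$, where $*$ is the center of the cap.

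\begin{lemma}\label{lemma:equator}
Let $\cS$ and $\alpha$ be as above, and suppose that the characteristic polynomial of $\alpha$ on $H_1(F;\Q)$ has no repeated factor. Let $(W,D)$ be a half of $\cS$ such that $K=\partial D$ is fibered, with monodromy $\varphi$ on $(\Sigma,*)$. Then $\Sigma$ bounds a handlebody $H$, and there is an isomorphism $\pi_1(H,*)\cong F$, such that the inclusion-induced map $\rho:\pi_1(\Sigma,*)\to F$ satisfies
\[
\rho\circ\varphi_*=\alpha^{\pm1}\circ\rho.
\]
\end{lemma}

\begin{proof}
Let $X$ and $E_K$ be the exteriors of $D$ and $K$, so that $X\cup_{E_K}X$ is the exterior of $\cS$. Pass to infinite cyclic covers. Let $A=\pi_1(\widetilde X)$, and let $C\subset A$ be the image of $\pi_1(\widetilde E_K)$. Then $F=A*_CA$. Folding gives a retraction $r:F\to A$, so $A$ is a finitely generated free group.

Let $Q$ be the cokernel of $H_1(C;\Q)\to H_1(A;\Q)$. As modules over the deck group,
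\[
H_1(F;\Q)\cong H_1(A;\Q)\oplus Q.
\]
Since $Q$ is a quotient of $H_1(A;\Q)$, the square of its characteristic polynomial divides that of $\alpha$. Hence $Q=0$ and $A$ has rank $g$. Finitely generated free groups are Hopfian, so $r$ is an isomorphism. The two copies of an element of $A\setminus C$ would be distinct in $A*_CA$ and have the same image under $r$. Therefore $C=A$.

The boundary of $X$ is the zero-surgery on $K$, which is the mapping torus of $\varphi$. The section through $*$ is a meridian. So the inclusion $\Sigma\times\R=\partial\widetilde X\subset\widetilde X$ induces a surjection $\rho:\pi_1(\Sigma,*)\to A\cong F$ that intertwines $\varphi_*$ with conjugation by a meridian of $\cS$, suitably oriented. After composing $\rho$ with conjugation by an element of the knot group, we have $\rho\varphi_*=\alpha^{\pm1}\rho$.

Since $X$ is a homology circle, $(\widetilde X,\partial\widetilde X)$ satisfies three-dimensional Poincar\'e duality over $\Q$ \cite{Mi}. The image of $H_1(\Sigma;\Q)$ in $H_1(\widetilde X;\Q)$ therefore has dimension equal to the genus of $\Sigma$, so this genus is $g$. Finally, every surjection from a closed surface group of genus $g$ onto a free group of rank $g$ is induced by a handlebody \cite[Lemma 2.2]{LR}.
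\end{proof}

\section{Arcs on the boundary of a handlebody}\label{section:arcs}

In this section $H$ is a handlebody of genus $g\geq2$ with boundary $\Sigma$, and $\rho:\pi_1(\Sigma,*)\to F=\pi_1(H,*)$ is induced by inclusion. We fix a free cocompact action of $F$ on a simplicial tree $T$ whose vertices all have valence at least three. The tree need not be related to any system of disks in $H$.

\subsection{Full segments}

\begin{definition}
A geodesic segment in $T$ is \emph{full} if it contains an $F$--translate of every segment consisting of four edges. An element of $F$ is \emph{sparse} if it is trivial or if its axis contains no full segment.
\end{definition}

The first case of the next lemma is a form of Whitehead's cut vertex lemma, and the second is a variant of the obstruction in \cite{CM}. We prove the version we need.

\begin{lemma}\label{lemma:sparse}
An element $f\in F$ is sparse if it lies in a proper free factor, or if its conjugacy class is represented by a simple closed curve on $\Sigma$.
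\end{lemma}

\begin{proof}
Suppose that $f$ is not sparse, and call the $F$--translates of its axis \emph{lines}. Every segment of at most four edges lies on a line. Say that two subsets of $\partial F=\partial T$ are \emph{joined} if some line has an end in each. Say that a clopen set is \emph{chained} if, whenever it is partitioned into two non-empty clopen sets, those sets are joined. These notions depend only on the ends of the lines, so we may use them in any Cayley tree of $F$.

The \emph{shadow} of an oriented edge of $T$ is the set of ends lying beyond it. We claim that every shadow $U$ is chained. Partition $U$ into two non-empty clopen sets. By compactness there is a deepest edge whose shadow lies in $U$ and meets both sets. The shadow of each edge that immediately follows it lies in one of the two sets, and both sets occur. Two of these edges, one for each set, form a segment, and a line through that segment joins the sets. This proves the claim. The two shadows of an edge are joined, so $\partial F$ is chained as well.

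If $f$ lay in a proper free factor, then the Cayley tree of a suitable basis would have an edge crossed by no translate of the axis of $f$. This is impossible because $\partial F$ is chained.

Now suppose that $f$ is represented by a simple closed curve $c\subset\Sigma$. Among all systems of $g$ disks cutting $H$ into a ball, choose one that meets $c$ minimally. We recall why $c$ then reads a cyclically reduced word. Otherwise a subarc $\omega$ of $c$ on the boundary of the ball has both ends on one copy $\delta^+$ of a disk $\delta$. One of the two complementary regions of $\delta^+\cup\omega$ contains the other copy $\delta^-$. Push the boundary of that region slightly into the region. The resulting curve separates $\delta^+$ from $\delta^-$, so it bounds a disk that can replace $\delta$. It meets $c$ in fewer points than $\delta$ does, which contradicts minimality.

Thus each lift of $c$ to the universal cover $\widetilde H$ follows a geodesic in the tree $T'$ dual to the lifted disks. A finite subtree of $T'$ corresponds to a ball $B\subset\widetilde H$. The edges leaving the subtree correspond to disjoint disks $\delta_1,\dots,\delta_r\subset\partial B$, and their shadows $V_1,\dots,V_r$ partition $\partial F$. Let $\mathcal G$ be the graph with vertices $V_i$ and with an edge for each joined pair of distinct vertices. For each such pair, a lift of $c$ contains an arc on the sphere $\partial B$ from $\delta_i$ to $\delta_j$ that meets no other disk. These arcs are disjoint, so $\mathcal G$ is planar.

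On the other hand, at least five edges leave a path with three vertices in $T$. Their shadows $U_1,\dots,U_k$ partition $\partial F$. They are pairwise joined, since any two of these edges lie on a segment of at most four edges. Choose the subtree of $T'$ so large that the partition $\{V_i\}$ refines $\{U_j\}$. Each $U_j$ is chained, so the $V_i$ that it contains span a connected subgraph of $\mathcal G$. Hence $\mathcal G$ has the complete graph on five vertices as a minor, a contradiction.
\end{proof}

\subsection{Translation in the arc graph}\

An \emph{arc} will mean an essential simple loop in $\Sigma$ based at $*$, up to isotopy fixing $*$. The \emph{arc graph} $\cA$ has the arcs as vertices, two being adjacent if they can be made to meet only at $*$. It is connected. For a homeomorphism $\varphi$ of $(\Sigma,*)$, the \emph{stable translation length}
\[
\ell(\varphi)=\lim_{j\to\infty}\frac{d_{\cA}(a,\varphi^j(a))}{j}
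\]
does not depend on the arc $a$, and $\ell(\varphi^{-1})=\ell(\varphi)$.

An arc $a$ determines an element $\rho(a)\in F$ up to inversion, and this element is sparse by Lemma \ref{lemma:sparse}. We will follow a path in $\cA$ by following the axes of these elements in $T$. Arcs with $\rho(a)=1$ have no axis and need separate treatment.

For non-trivial sparse elements $f$ and $h$, write $f\sim h$ if their axes meet, or if the shortest segment between their axes is not full. When the axes are disjoint, that segment lies on the axis of $fh$ and on the axis of $fh^{-1}$. So, for non-trivial sparse $f$ and $h$,
\begin{equation}\label{eq:product}
\text{if $fh$ or $fh^{-1}$ is sparse, then $f\sim h$.}
\end{equation}

\begin{lemma}\label{lemma:star}
For each arc $a$ there is a non-trivial sparse element $s(a)\in F$ such that $\rho(b)\sim s(a)$ for every arc $b$ with $d_{\cA}(a,b)\leq1$ and $\rho(b)\neq1$. If $\rho(a)\neq1$, we may take $s(a)=\rho(a)$.
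\end{lemma}

\begin{proof}
Suppose first that $\rho(a)\neq1$. The case $b=a$ is clear. If $b$ is adjacent to $a$, then smoothing $a\cup b$ at $*$ in a suitable way gives a simple closed curve representing $ab$ or $ab^{-1}$. Lemma \ref{lemma:sparse} and \eqref{eq:product} give $\rho(b)\sim\rho(a)$.

Now suppose that $\rho(a)=1$, and put $f=\rho(b)$. By Dehn's lemma, $a$ bounds an essential disk in $H$. Cutting along this disk produces two copies $*_+$ and $*_-$ of the basepoint, and $b$ becomes a path with ends in $\{*_+,*_-\}$.

If the disk separates, then $F=A_+*A_-$ with both factors non-trivial, and $f$ lies in one of the factors. Choose primitive elements $s_\pm\in A_\pm$ and let $s=s_+s_-$. Then $s$ and $fs$ are both primitive.

If the disk does not separate, then $F=A*\langle s\rangle$. Here $A$ is the fundamental group of the cut handlebody based at $*_+$, and $s$ is the class of a path from $*_-$ to $*_+$. After inverting $f$ if necessary, we have $f=u$, $f=sus^{-1}$, or $f=su$ for some $u\in A$. In the first two cases $fs$ is primitive. In the third, $fs^{-1}$ lies in $sAs^{-1}$.

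Since $g\geq2$, primitive elements lie in proper free factors. So in every case Lemma \ref{lemma:sparse} and \eqref{eq:product} give $f\sim s$, and we take $s(a)=s$.
\end{proof}

\begin{proposition}\label{prop:translation}
Let $\theta$ be a hyperbolic automorphism of $T$ normalizing $F$, and define $\alpha\in\Aut(F)$ by $\alpha(f)=\theta f\theta^{-1}$. Suppose that a fundamental domain for $\theta$ on its axis contains $k$ full segments with disjoint interiors. Then every homeomorphism $\varphi$ of $(\Sigma,*)$ with $\rho\varphi_*=\alpha^{\pm1}\rho$ satisfies $\ell(\varphi)\geq k/4$.
\end{proposition}

\begin{proof}
We may assume that $\rho\varphi_*=\alpha\rho$. Choose an arc $a$ with $\rho(a)\neq1$ and a point $o$ on the axis of $\rho(a)$. Then $\theta^j(o)$ lies on the axis of $\rho(\varphi^j(a))$. Let $a=a_0,\dots,a_d=\varphi^j(a)$ be a path in $\cA$.

The arcs $a_{i-1}$ and $a_i$ belong to a common one-vertex triangulation of $\Sigma$. Its edges generate $\pi_1(\Sigma,*)$, so one of them, say $b_i$, has $\rho(b_i)\neq1$. By Lemma \ref{lemma:star},
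\[
\rho(a_0)=s(a_0)\sim\rho(b_1)\sim s(a_1)\sim\cdots\sim\rho(b_d)\sim s(a_d)=\rho(a_d).
\]
Travel along these $2d+1$ axes and the $2d$ shortest segments between consecutive axes. This joins $o$ to $\theta^j(o)$ by a concatenation of $4d+1$ segments, possibly degenerate, none of which is full.

Project the $4d$ break points of the concatenation to $[o,\theta^j(o)]$. Every full subsegment of $[o,\theta^j(o)]$ has one of these projections in its interior. Otherwise it would be contained in one of the $4d+1$ segments.

Since $\theta$ normalizes $F$, it preserves fullness. The segment $[o,\theta^j(o)]$ contains $j-1$ consecutive translates of the fundamental domain, so it contains $k(j-1)$ full segments with disjoint interiors. Therefore $4d\geq k(j-1)$, and the result follows on letting $j\to\infty$.
\end{proof}

\subsection{From arcs to volume}\

We use two results from hyperbolic geometry. If $S$ is a punctured surface with a preferred puncture $*$, let $\cA(S,*)$ be the graph of essential arcs having at least one end at $*$.

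\begin{theorem}[Futer--Schleimer, {\cite[Theorem 1.5]{FS}}]\label{thm:FS}
Let $\psi$ be an orientation-preserving pseudo-Anosov map of $S$ fixing $*$, with stable translation length $\ell_0$ on $\cA(S,*)$. In the mapping torus of $\psi$, the boundary of the maximal cusp at $*$ has area greater than $\ell_0/(450\chi(S)^4)$. Every slope on it other than the longitude has length greater than $\ell_0/(536\chi(S)^4)$.
\end{theorem}

\begin{theorem}[Futer--Kalfagianni--Purcell, {\cite[Theorem 1.1]{FKP}}]\label{thm:FKP}
Fill one cusp of a finite-volume hyperbolic 3--manifold $M$ along a slope of length $\lambda>2\pi$. The result is hyperbolic, with volume at least $(1-(2\pi/\lambda)^2)^{3/2}\vol(M)$.
\end{theorem}

\begin{proposition}\label{prop:volume}
Let $K$ be a fibered knot of genus $g\geq2$ in a closed oriented 3--manifold $Y$, with monodromy $\varphi$. Put $\kappa=(2g-1)^4$. If $\ell(\varphi)\geq10^4\kappa$, then $Y$ is aspherical and
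\[
\vol(Y)>\frac{\ell(\varphi)}{5000\,\kappa}.
\]
If in addition $\varphi$ is pseudo-Anosov on $\Sigma\setminus\{*\}$, then $Y$ is hyperbolic.
\end{proposition}

\begin{proof}
Remove from $\Sigma\setminus\{*\}$ the canonical reduction system of $\varphi$, which may be empty. Let $S$ be the component containing the puncture $*$. Then $0<|\chi(S)|\leq2g-1$, and $\varphi$ restricts to a map $\psi$ of $S$ that is periodic or pseudo-Anosov. Let $\ell_0$ be the stable translation length of $\psi$ on $\cA(S,*)$.

Define an equivariant map from the vertices of $\cA(S,*)$ to those of $\cA$ as follows. An arc with both ends at $*$ goes to itself. An arc $e$ from $*$ to another puncture goes to the loop that runs along $e$, encircles that puncture, and returns. These loops are essential in $\Sigma$, because the reducing curves are.

Adjacent arcs $e$ and $e'$ have disjoint images unless they end at the same puncture other than $*$. In that case both images are disjoint from a loop that follows $e$, passes to one side of the puncture, and returns along $e'$. This loop is essential because $e$ and $e'$ are not isotopic. So the map is 2--Lipschitz, and $\ell_0\geq\ell(\varphi)/2$. In particular, $\psi$ is pseudo-Anosov.

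Let $M$ be the mapping torus of $\psi$. The volume of a cusp is half the area of its boundary, so Theorem \ref{thm:FS} gives $\vol(M)>\ell(\varphi)/(1800\kappa)$. It also shows that the meridian of $K$ has length greater than $\ell(\varphi)/(1072\kappa)>9$. By Theorem \ref{thm:FKP}, the meridional filling $M'$ is hyperbolic, and
\[
\vol(M')>0.36\vol(M)>\frac{\ell(\varphi)}{5000\,\kappa}.
\]
If the reduction system is empty, then $Y=M'$. Otherwise the rest of $Y$ is a surface bundle in which every component of the fiber has boundary and is not a disk. Its components are aspherical and have incompressible torus boundary. Hence $Y$ is aspherical, and $M'$ is one of its hyperbolic pieces.
\end{proof}

\section{Changing meridians by surgery}\label{section:surgery}

Fix coprime integers $2\leq p<q$, and let $g=(p-1)(q-1)$. The circle acts on $S^3\subset\mathbb C^2$ by $\lambda\cdot(z_1,z_2)=(\lambda^pz_1,\lambda^qz_2)$. The torus knot $J=\{z_1^q=z_2^p\}$ is a free orbit. Let $E$ be the complement of an invariant open tubular neighborhood of $J$, and let $\mu\subset\partial E$ be a meridian. The map $\pi=\arg(z_1^q-z_2^p)$ fibers $E$ over $S^1$. Its fiber has first Betti number $g$, and it has degree $pq$ on a free orbit.

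The group $G=\pi_1(E)$ is generated by the two exceptional orbits. The orbit space $O=E/S^1$ is a disk with two cone points, and its orbifold fundamental group is
\[
\Gamma=\langle x,y\mid x^p=y^q=1\rangle.
\]
Here $x$ and $y$ encircle the cone points in the same direction, and $\mu$ projects to $\partial O=xy$. The group $\Gamma$ is the quotient of $G$ by its center. The free group $F=[G,G]$, of rank $g$, maps isomorphically onto $[\Gamma,\Gamma]$, and we identify the two.

\begin{proposition}\label{prop:knots}
For every $w\in\Gamma$ there is a fibered homotopy-ribbon 2--knot $\cS_w$ in the standard 4--sphere, with fiber $M_g^\circ$ and group $G$, whose meridian acts on $F$ as conjugation by
\[
\theta_w=xwyw^{-1}\in\Gamma.
\]
\end{proposition}

Closely related homotopy spheres were shown to be standard, by other methods, by Gompf \cite{Go} and by Meier and Zupan \cite{MZ}. We need $w$ to be arbitrary, and for this we use the following theorem. See also \cite[Section 3]{FSS} for the smooth classification.

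\begin{theorem}[Fintushel, Pao, \cite{Fi,Pa}]\label{thm:pao}
A homotopy 4--sphere with an effective smooth circle action whose orbit space is $S^3$ is diffeomorphic to $S^4$.
\end{theorem}

Suspend the action on $S^3$ to a linear action on $S^4$. Regard $E\times I$ as lying in an invariant collar $S^3\times I$ of the equator, and let $P$ be the closure of its complement in $S^4$. Thus $P$ carries a circle action and $\partial P=\partial(E\times I)$. The orbit space of $P$ is the complement of the ball $O\times I$ in $S^3$, so it is a ball.

\begin{lemma}\label{lemma:P}
Relative to its boundary, $P$ is diffeomorphic to the result of a surgery on a copy of $\mu$ in the interior of $E\times I$.
\end{lemma}

\begin{proof}
Attaching a 2--handle to $E$ along $\mu$ gives a ball $B\subset S^3$. So the 4--ball $B\times I$ is $E\times I$ with a 2--handle attached along $\mu$, and $\cD(B\times I)$ is obtained from $\cD(E\times I)$ by surgery on $\mu$. From both doubles, remove a slightly shrunken copy of the first $E\times I$ that misses the surgery.

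What remains of $\cD(E\times I)$ is the second $E\times I$ together with a collar, and it contains $\mu$ in its interior. What remains of $\cD(B\times I)$ is $P$, because the disk theorem gives a diffeomorphism $\cD(B\times I)\to S^4$ that is the inclusion on the first $B\times I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:knots}]
Let $N=\cD(E\times I)=\partial(E\times D^2)$. Then $\pi_1(N)=G$, and $\pi$ induces a fibration $N\to S^1$ with fiber $M_g$. The circle acts on $N$ through the factor $E$. The orbit space is $\partial(O\times D^2)=S^3$, with a two-component unlink $U$ as singular set and with orbifold fundamental group $\Gamma$.

Write $O$ as the union of two disks $O_x$ and $O_y$, one about each cone point, and a band. The copies of $O_x$ and $O_y$ in $O\times\{1\}$ are meridian disks for $U$. Join these copies by a new embedded band, compatible with their orientations, that runs outside a tubular neighborhood of $U$. This gives an embedding of orbifolds $e:O\to N/S^1$. Since $\pi_1(S^3\setminus U)\to\Gamma$ is onto, we can choose the band so that $e(\partial O)$ represents the conjugacy class of $xwyw^{-1}$.

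The map $e$ lifts to an equivariant embedding $\tilde e:E\to N$. Over $O_x\cup O_y$ we use the inclusion. Over the band both sides are trivial principal circle bundles, and an isomorphism given on the two ends extends because $S^1$ is connected. Thicken $\tilde e$ to an equivariant embedding of $E\times I$, and define
\[
Z_w=\overline{N\setminus\tilde e(E\times I)}\ \cup_{\tilde e}\ P.
\]
This manifold has an effective smooth circle action. Its orbit space is a union of two balls, hence is $S^3$. By Lemma \ref{lemma:P}, $Z_w$ is also the result of a surgery on the circle $\gamma=\tilde e(\mu)\subset N$.

The meridian $\mu$ normally generates $\pi_1(E)$, and $\tilde e$ is the inclusion on the exceptional orbits. So the normal closure of $\gamma$ in $G$ contains both exceptional orbits, and $Z_w$ is simply connected. Also $\chi(Z_w)=\chi(N)+2=2$. Thus $Z_w$ is a homotopy 4--sphere, and $Z_w\cong S^4$ by Theorem \ref{thm:pao}.

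The maps $\pi$ and $\pi\circ\tilde e$ from $E$ to $S^1$ both have degree $pq$ on a free orbit. Since $H^1(E)\cong\Z$, they are homotopic, so $\pi$ has degree $\pm1$ on $\gamma$. Hence $\gamma$ is homotopic to a section of $N\to S^1$. It is isotopic to that section because $N$ has dimension four.

Let $\cS_w\subset Z_w$ be the belt sphere of the surgery. Its exterior is the complement in $N$ of a neighborhood of the section. So $\cS_w$ is fibered with fiber $M_g^\circ$, its group is $G$, and $\gamma$ represents a meridian. The image of this meridian in $\Gamma$ is conjugate to $\theta_w$, and we choose it to equal $\theta_w$. Finally, $\cS_w$ is homotopy-ribbon by Theorem \ref{thm:cochran}.
\end{proof}

\section{Main results}\label{section:results}

Keep the notation of Section \ref{section:surgery}. Let $T$ be the Bass--Serre tree of $\Gamma=\langle x\rangle*\langle y\rangle$, and let $v_x$ and $v_y$ be the points fixed by $x$ and $y$. If $p=2$, we regard the vertices of valence two as midpoints of edges. Then all valences are at least three, and $F$ acts freely and cocompactly. Let $n(w)$ be the largest number of full segments with disjoint interiors in $[v_x,wv_y]$.

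We prove Theorem \ref{thm:volume} in the following quantitative form.

\begin{reptheorem}{thm:volume}
The function $n(w)$ is unbounded on $\Gamma$. Put $\kappa=(2g-1)^4$, and suppose that $n(w)\geq2\cdot10^4\kappa$. If $(W,D)$ is a half of $\cS_w$ and $\partial D$ is fibered, then $\partial W$ is aspherical and
\[
\vol(\partial W)>\frac{n(w)}{10^4\,\kappa}.
\]
\end{reptheorem}

\begin{proof}
The graph $T/F$ is finite and connected, with all valences at least three. In such a graph, any two reduced edge paths are the beginning and the end of a single reduced path. So $T$ contains segments with arbitrarily many disjoint full subsegments. Extend such a segment until its ends lie in the orbits of $v_x$ and $v_y$. A translate of it then has the form $[v_x,wv_y]$. This shows that $n(w)$ is unbounded.

The elements $x$ and $wyw^{-1}$ fix only the points $v_x$ and $wv_y$, respectively. Their product $\theta_w$ is therefore hyperbolic, and
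\[
[wv_y,v_x]\cup x[v_x,wv_y]
\]
is a fundamental domain on its axis. It contains $2n(w)$ full segments with disjoint interiors.

The characteristic polynomial of a meridian of $\cS_w$ on $H_1(F;\Q)$ is the Alexander polynomial of $J$. This divides $t^{pq}-1$, so it has no repeated factor. Lemma \ref{lemma:equator} thus applies to the monodromy $\varphi$ of $\partial D$. Proposition \ref{prop:translation} gives $\ell(\varphi)\geq n(w)/2$, and Proposition \ref{prop:volume} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Take $(p,q)=(2,g+1)$. If $n(w)$ is large, then every fibered symmetric equator of $\cS_w$ lies in an aspherical manifold, so none lies in $S^3$. The boundary of a fibered disk is a fibered knot, so $\cS_w$ is not the double of a fibered disk in $B^4$.

Each $\cS_w$ does have a half with fibered equator, by Proposition \ref{prop:double}. The infimum of $\vol(\partial W)$ over such halves is therefore a finite invariant of $\cS_w$. It tends to infinity with $n(w)$, so infinitely many of these 2--knots are distinct.
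\end{proof}

We now return to an arbitrary fibered homotopy-ribbon 2--knot.

\begin{reptheorem}{thm:halves}
Let $\cS$ be a non-trivial fibered 2--knot with fiber $M_g^\circ$ whose monodromy induces $\alpha\in\Aut(F)$.
\begin{enumerate}
\item The halves of $\cS$ with handlebody fibers are exactly the pairs $(W_\phi,D_\phi)$ with $\phi_*$ conjugate to $\alpha^{\pm1}$. In particular, twisting along a disk in the fiber does not change the double.
\item There is a sequence $(W_m,D_m)$ of such halves with $\partial W_m$ hyperbolic and $\vol(\partial W_m)\to\infty$.
\end{enumerate}
\end{reptheorem}

\begin{proof}
Part (1) is Proposition \ref{prop:double}, together with the fact that a twist along a disk disjoint from $\Delta$ acts trivially on $F$.

For part (2), let $\mathcal C$ be the curve graph of $\partial H_g\setminus\{*\}$. It is Gromov hyperbolic, and a mapping class has positive stable translation length on it exactly when it is pseudo-Anosov \cite{MM}. Pushing $*$ around a filling loop is pseudo-Anosov \cite{Kr} and extends over $H_g$. Applying a high power of this map to an essential disk gives a second disk, such that the two boundary curves fill $\partial H_g\setminus\{*\}$. Let $\tau$ and $\tau'$ be the twists along the two disks. Then $\psi=\tau^{-1}\tau'$ acts trivially on $F$, and it is pseudo-Anosov on the punctured boundary \cite{Th}. Let $\psi^+,\psi^-\in\partial\mathcal C$ be its attracting and repelling points.

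Choose $\phi$ with $\phi_*=\alpha$. The action on $\mathcal C$ is acylindrical \cite{Bo}, so $\langle\psi\rangle$ has finite index in the stabilizer of $\psi^-$. Hence $\tau$ does not fix $\psi^-$. Replacing $\phi$ by $\tau\phi$ if necessary, we may assume that $\phi(\psi^+)\neq\psi^-$.

Put $\phi_m=\phi\psi^m$, and fix a vertex $o$ of $\mathcal C$. As $m\to\infty$, the vertices $\phi_m(o)$ and $\phi_m^{-1}(o)$ converge to the distinct points $\phi(\psi^+)$ and $\psi^-$. So their Gromov product at $o$ stays bounded, while $d_{\mathcal C}(o,\phi_m(o))\to\infty$. By hyperbolicity, the stable translation length of $\phi_m$ on $\mathcal C$ tends to infinity. In particular, $\phi_m$ is pseudo-Anosov on the punctured boundary for large $m$.

Sending an arc to the boundary of its regular neighborhood is an equivariant, coarsely Lipschitz map $\cA\to\mathcal C$. So $\ell(\phi_m|_{\partial H_g})\to\infty$ as well. The pairs $(W_{\phi_m},D_{\phi_m})$ are halves of $\cS$ by part (1), and for large $m$ Proposition \ref{prop:volume} applies to their boundaries.
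\end{proof}

Theorem \ref{thm:no} settles the question of Larson and Meier as they posed it, for homotopy-ribbon 2--knots. We do not know whether the 2--knots in Theorem \ref{thm:no} are ribbon, and our construction gives only even values of $g$.

\begin{question}
Is every fibered \emph{ribbon} 2--knot the double of a fibered disk in $B^4$?
\end{question}

\begin{question}
Does Theorem \ref{thm:no} hold for odd $g\geq3$?
\end{question}

\section{Examples with the trefoil group}\label{section:trefoil}

Take $(p,q)=(2,3)$. Then $g=2$, $\kappa=81$, $\Gamma\cong PSL_2(\Z)$, and $T$ is the trivalent tree. The group $\Gamma$ acts simply transitively on the oriented edges of $T$. Let $e_0$ be the edge from $v_y$ to $xv_y$, whose midpoint is $v_x$. Put $L=xy$ and $R=xy^{-1}$.

For $u\in\Gamma$, the two edges that continue $ue_0$ are $uLe_0$ and $uRe_0$. In $\Gamma/F\cong\Z/6$, the elements $L$ and $R$ have classes $1$ and $-1$. So the $F$--orbit of an oriented four-edge segment is determined by the class in $\Z/6$ of its first edge, together with a word of length three in $L$ and $R$.

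\begin{example}\label{ex:trefoil}
Let $z=L^4RLR^3$. This word has length nine and class $1$. Read cyclically, it contains all eight words of length three. Along the path described by the powers of $z$, any $54$ consecutive starting edges therefore realize every pair of a class and a word of length three. So any $57$ consecutive edges of this path form a full segment.

For $w=z^{7n}$, the segment $[v_x,wv_y]$ contains $63n-1$ consecutive edges of the path, so $n(w)\geq n$. Thus for every $n\geq2\cdot10^6$, conjugation by
\[
x\,z^{7n}\,y\,z^{-7n}
\]
on the commutator subgroup of $PSL_2(\Z)$ is induced by the monodromy of a fibered homotopy-ribbon 2--knot in $S^4$ that is not the double of a fibered disk in $B^4$. Each of its fibered symmetric equators lies in an aspherical homology sphere of volume greater than $n/810000$.
\end{example}

\begin{remark}
We have not tried to optimize the constants, but the linear growth in Example \ref{ex:trefoil} is of the right order. Choose diffeomorphisms $\xi$, $\eta$, and $\zeta$ of $H_2$, fixing $\Delta$, that induce conjugation by $x$, $y$, and $z^7$ on $F$. By Proposition \ref{prop:double}, the monodromy $\xi\zeta^n\eta\zeta^{-n}$ defines a half of the 2--knot above. It is a word of length $O(n)$ in three fixed mapping classes, so the exterior of its equator has a layered ideal triangulation with $O(n)$ tetrahedra. Dehn filling does not increase simplicial volume, so the boundary of this half has volume $O(n)$.
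\end{remark}

\begin{thebibliography}{BBP}

\bibitem[AS]{AS} I. R. Aitchison and D. S. Silver, \emph{On certain fibred ribbon disc pairs}, Trans. Amer. Math. Soc. \textbf{306} (1988), 529--551.

\bibitem[Bo]{Bo} B. H. Bowditch, \emph{Tight geodesics in the curve complex}, Invent. Math. \textbf{171} (2008), 281--300.

\bibitem[BBP]{BBP} T. Brendle, N. Broaddus, and A. Putman, \emph{The mapping class group of connect sums of $S^2\times S^1$}, Trans. Amer. Math. Soc. \textbf{376} (2023), 2557--2572.

\bibitem[CM]{CM} C. H. Cashen and J. F. Manning, \emph{Virtual geometricity is rare}, LMS J. Comput. Math. \textbf{18} (2015), 444--455.

\bibitem[CG]{CG} A. J. Casson and C. McA. Gordon, \emph{A loop theorem for duality spaces and fibred ribbon knots}, Invent. Math. \textbf{74} (1983), 119--137.

\bibitem[CK]{CK} J. C. Cha and M. H. Kim, \emph{Calegari's homotopy 4-spheres from fibered knots are standard}, arXiv:2411.10051.

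\bibitem[Co]{Co} T. Cochran, \emph{Ribbon knots in $S^4$}, J. London Math. Soc. (2) \textbf{28} (1983), 563--576.

\bibitem[Fi]{Fi} R. Fintushel, \emph{Locally smooth circle actions on homotopy 4-spheres}, Duke Math. J. \textbf{43} (1976), 63--70.

\bibitem[FSS]{FSS} R. Fintushel, R. J. Stern, and N. Sunukjian, \emph{Exotic group actions on simply connected smooth 4-manifolds}, J. Topol. \textbf{2} (2009), 769--778.

\bibitem[FKP]{FKP} D. Futer, E. Kalfagianni, and J. S. Purcell, \emph{Dehn filling, volume, and the Jones polynomial}, J. Differential Geom. \textbf{78} (2008), 429--464.

\bibitem[FS]{FS} D. Futer and S. Schleimer, \emph{Cusp geometry of fibered 3-manifolds}, Amer. J. Math. \textbf{136} (2014), 309--356.

\bibitem[Go]{Go} R. E. Gompf, \emph{Killing the Akbulut--Kirby 4-sphere, with relevance to the Andrews--Curtis and Schoenflies problems}, Topology \textbf{30} (1991), 97--115.

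\bibitem[Kr]{Kr} I. Kra, \emph{On the Nielsen--Thurston--Bers type of some self-maps of Riemann surfaces}, Acta Math. \textbf{146} (1981), 231--270.

\bibitem[LM]{LM} K. Larson and J. Meier, \emph{Fibered ribbon disks}, J. Knot Theory Ramifications \textbf{24} (2015), 1550066; arXiv:1410.4854.

\bibitem[La]{La} F. Laudenbach, \emph{Topologie de la dimension trois: homotopie et isotopie}, Ast\'erisque \textbf{12} (1974).

\bibitem[LR]{LR} C. J. Leininger and A. W. Reid, \emph{The co-rank conjecture for 3-manifold groups}, Algebr. Geom. Topol. \textbf{2} (2002), 37--50.

\bibitem[Ma]{Ma} J. F. Manning, \emph{Virtually geometric words and Whitehead's algorithm}, Math. Res. Lett. \textbf{17} (2010), 917--925.

\bibitem[MM]{MM} H. A. Masur and Y. N. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem[MZ]{MZ} J. Meier and A. Zupan, \emph{Generalized square knots and homotopy 4-spheres}, J. Differential Geom. \textbf{122} (2022), 69--129.

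\bibitem[Mi]{Mi} J. W. Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem[Ot]{Ot} J.-P. Otal, \emph{Certaines relations d'\'equivalence sur l'ensemble des bouts d'un groupe libre}, J. London Math. Soc. (2) \textbf{46} (1992), 123--139.

\bibitem[Pa]{Pa} P. S. Pao, \emph{Non-linear circle actions on the 4-sphere and twisting spun knots}, Topology \textbf{17} (1978), 291--296.

\bibitem[Su]{Su} A. I. Suciu, \emph{Infinitely many ribbon knots with the same fundamental group}, Math. Proc. Cambridge Philos. Soc. \textbf{98} (1985), 481--492.

\bibitem[Th]{Th} W. P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

\end{thebibliography}

\end{document}
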